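\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FO}{\mathit{FOMLO}}
\newcommand{\TL}{\mathit{TL}}
\newcommand{\until}{\mathbin{\mathsf{Until}}}
\newcommand{\since}{\mathbin{\mathsf{Since}}}
\newcommand{\suntil}{\mathbin{\mathsf{Until}^s}}
\newcommand{\ssince}{\mathbin{\mathsf{Since}^s}}
\newcommand{\TLs}{\TL(\until,\since,\suntil,\ssince)}
\newcommand{\Kp}{\mathsf{K}^{+}}
\newcommand{\true}{\mathbf{True}}
\newcommand{\false}{\mathbf{False}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\Point}{\mathit{Point}}
\newcommand{\Gap}{\mathit{Gap}}
\newcommand{\Walk}{\mathit{Walk}}
\newcommand{\Race}{\mathit{Race}}
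\newcommand{\Last}{\mathit{Last}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stavi's Theorem with Optimal Modal Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Stavi's theorem, every formula of the First-Order Monadic Logic of Order with one free variable can be rewritten, over all linear orders, using Until, Since and the two Stavi modalities. We determine how deeply these modalities have to be nested. Modal depth $2^k-1$ suffices for all formulas of quantifier depth $k$, and for every $k$ this bound is exact. The same exact bound holds in Kamp's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A property of a moment in time can be described in the First-Order Monadic Logic of Order ($\FO$), by quantifying over other moments, or in a temporal logic, by applying modalities. Two classical theorems say that these descriptions have the same power. Kamp \cite{Kam68} showed that the modalities $\until$ and $\since$ suffice over Dedekind complete orders, such as the natural numbers and the reals. Stavi found two further modalities, $\suntil$ and $\ssince$, which make the logic expressively complete over all linear orders. Proofs of Stavi's theorem were given by Gabbay, Hodkinson and Reynolds \cite{GHR93,GHR94} and by Rabinovich \cite{Rab18}.

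Both logics come with a hierarchy: quantifier depth on one side, and nesting depth of modalities on the other. These are the parameters measured by the respective Ehrenfeucht--Fra\"{\i}ss\'e games. Expressive completeness says that the two hierarchies have the same union. It leaves open which modal depth is needed to cover quantifier depth $k$.

Etessami and Wilke \cite{EW00} proved that the answer is at least exponential in $k$. The \emph{size} of the temporal formula is known to be non-elementary in the worst case (see \cite[Sect.~2]{Rab14}). For its \emph{depth}, we know of no earlier upper bound that is elementary in $k$, or that is independent of the number of atoms, even over finite orders.

The objective of this paper is to strengthen Stavi's theorem to the following exact statement.
\begin{quote}
Every $\FO$ formula $\varphi(x)$ of quantifier depth $k$ is equivalent, over all linear orders, to a $\TLs$ formula of modal depth at most $2^k-1$. For no $k$ can this bound be lowered.
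\end{quote}
Kamp's theorem with the same exact bound follows. The proof is constructive and assumes neither of the two classical theorems. We also show that the bound depends on mixing past and future modalities. Over the natural numbers, future formulas of quantifier depth three already require unbounded depth in $\TL(\until)$.

Sect.~\ref{sect:prel} fixes the definitions and states the main theorem. Sect.~\ref{sect:sub} introduces subword formulas, which serve as our normal form. The upper bound is proved in Sect.~\ref{sect:upper}, apart from one proposition, whose proof occupies Sect.~\ref{sect:elim}. Sect.~\ref{sect:lower} contains the lower bounds, and Sect.~\ref{sect:related} discusses earlier work and the ideas we take from it.

\section{Preliminaries}\label{sect:prel}

\subsection{Intervals, cuts and gaps in linear orders}

Let $(T,<)$ be a linear order. By a \emph{cut} we mean any downward closed subset of $T$, including $T$ itself. Cuts are linearly ordered by inclusion, which we denote by $\le$. For a point $t$ and a cut $c$, the notation $t<c$ means $t\in c$, and $c<t$ means $t\notin c$. The cut $\{s\mid s\le t\}$ is denoted by $t^+$. If each of $a,b$ is a point or a cut, then $(a,b):=\{t\in T\mid a<t<b\}$.

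A \emph{gap} is a cut $g$ such that $g$ is non-empty and has no greatest element, and $T\setminus g$ is non-empty and has no least element. An order without gaps is \emph{Dedekind complete}. A property of points holds \emph{just after} a gap $g$ if it holds throughout $(g,t)$ for some point $t>g$. Every such interval $(g,t)$ is non-empty.

\subsection{First-order monadic logic and temporal logics}

Fix an infinite set of \emph{atoms}. A \emph{chain} is a linear order together with a subset of its domain for each atom.

Formulas of $\FO$ are built from $x<y$, $x=y$ and $P(x)$, where $P$ is an atom, by Boolean connectives and quantifiers over points. The \emph{quantifier depth} of a formula is the maximal number of nested quantifiers in it.

Formulas of $\TLs$, called \emph{temporal formulas} below, are built from atoms, $\true$ and $\false$ by Boolean connectives and four binary modalities. They are evaluated at points. We write $F(t)$, and call $t$ an \emph{$F$-point}, if $F$ holds at $t$. The modalities are strict, as in \cite{Rab18}:
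\begin{itemize}
\item $F\until G$ holds at $t$ iff there is a $G$-point $t'>t$ such that $F$ holds throughout $(t,t')$.
\item $F\suntil G$ holds at $t$ iff there is a gap $g>t$ such that $F$ holds throughout $(t,g)$, it is not the case that $F$ holds just after $g$, and $G$ holds just after $g$.
\item $\since$ and $\ssince$ are obtained from these by reversing the order.
\end{itemize}
We abbreviate $\neg((\neg F)\until\true)$ by $\Kp F$. It holds at $t$ iff $(t,t')$ contains an $F$-point for every $t'>t$.

The \emph{modal depth} $\md(F)$ is the maximal number of nested modalities in $F$. Each of the four modalities counts one, and abbreviations are expanded before counting. For example, $\md(\Kp F)=\md(F)+1$.

\subsection{Kamp's and Stavi's theorems, and the main theorem}

Two formulas are \emph{equivalent over} a class of chains if they are satisfied by the same points, or tuples of points, in every chain of the class. When no class is mentioned, the class of all chains is meant.

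\begin{thm}[Kamp \cite{Kam68}; Stavi, see \cite{GHR93,GHR94,Rab18}]
Every $\FO$ formula $\varphi(x)$ is equivalent to a $\TLs$ formula. Over Dedekind complete chains it is equivalent to a $\TL(\until,\since)$ formula.
\end{thm}

We prove the following strengthening.

\begin{thm}[Main theorem]\label{th:main}
Let $k\ge 0$.
\begin{enumerate}
\item From every $\FO$ formula $\varphi(x)$ of quantifier depth at most $k$ one can compute an equivalent $\TLs$ formula of modal depth at most $2^k-1$. Over Dedekind complete chains the same holds with $\TL(\until,\since)$.
\item There is an $\FO$ formula $\eta_k(x)$ of quantifier depth $k$, using at most one atom, such that every $\TLs$ formula equivalent to it has modal depth at least $2^k-1$. This remains true if equivalence is required only over finite chains, or only over the chains on any one of $\mathbb N$, $\mathbb Z$, $\mathbb Q$, $\mathbb R$, $\mathbb R^{\ge0}$.
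\end{enumerate}
\end{thm}

\section{Subword Formulas}\label{sect:sub}

In our normal form, the only thing that can be said about an interval is which short sequences of temporal formulas occur in it.

\begin{defi}[Words]
A \emph{word} is a finite sequence $w=A_1\cdots A_n$ of temporal formulas, called its \emph{letters}. Its length is $|w|:=n$, and its \emph{weight} is
\[
\wt w:=\max_{1\le i\le n}\bigl(i+\md(A_i)\bigr).
\]
The word $w$ \emph{occurs} in a set $I$ of points if there are $t_1<\dots<t_n$ in $I$ with $A_i(t_i)$ for all $i$. The empty word $\eps$ has weight $0$ and occurs in every set, including the empty one.
\end{defi}

Juxtaposition of words and letters always denotes concatenation. The next lemma is immediate from the definition.

\begin{lem}\label{lem:weight}
The length of $w$, the modal depths of its letters and the weights of its factors are all at most $\wt w$. For all words $p,q$,
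\[
|p|+\wt q\;\le\;\wt{pq}\;\le\;\max\bigl(\wt p,\ |p|+\wt q\bigr).
\]
\end{lem}

\begin{defi}[Subword formulas]
For a word $w$, the formula $[w](x,y)$ says that $x<y$ and $w$ occurs in $(x,y)$. A \emph{subword formula of rank $N$} is a Boolean combination of formulas of the forms
\begin{enumerate}
\item $F(x)$, where $F$ is a temporal formula and $\md(F)\le N$;
\item $[w](x,y)$, where $w$ is a word and $\wt w\le N$.
\end{enumerate}
Here $x$ and $y$ stand for arbitrary variables.
\end{defi}

A word need not have a first occurrence after a given point. However, there is always a cut beyond which it has occurred. For a cut $c$ and a word $w$, define the cut $c\cdot w\ge c$ by
\[
c\cdot w<t\quad\text{iff}\quad c<t\text{ and $w$ occurs in }(c,t).
\]
For a point $x$ we write $x\cdot w$ for $x^+\cdot w$. Thus $c\cdot\eps=c$, and $[w](x,y)$ holds iff $x\cdot w<y$.

\begin{lem}\label{lem:cuts}
Let $c\le d$ be cuts, let $u,v$ be words and let $A$ be a temporal formula.
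\begin{enumerate}
\item $c\cdot(uv)=(c\cdot u)\cdot v$. Moreover, $uA$ occurs in $(c,d)$ iff $(c\cdot u,d)$ contains an $A$-point.
\item If $u$ occurs in $(c,d)$, then $c\cdot u\le d$. Otherwise, $d\le c\cdot u$.
\item If $(c,d)$ contains no $A$-point, then $c\cdot A=d\cdot A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The case $v=\eps$ is trivial. An occurrence of a non-empty word $v$ with first point $s$ extends on the left to an occurrence of $uv$ above $c$ iff $c<s$ and $u$ occurs in $(c,s)$, that is, iff $c\cdot u<s$. This gives both assertions.

(2) If $u$ occurs in $(c,d)$, then it occurs in $(c,t)$ for every $t>d$. If it does not, then it occurs in $(c,t)$ for no $t<d$.

(3) The $A$-points above $c$ are exactly the $A$-points above $d$.
\end{proof}

\section{Proof of the Upper Bound}\label{sect:upper}

Subword formulas of a given rank are closed under Boolean connectives by definition. The next proposition, proved in Sect.~\ref{sect:elim}, gives the cost of a quantifier.

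\begin{prop}[Elimination of one quantifier]\label{prop:elim}
Let $\psi(x_1,\dots,x_n,z)$, where $n\ge1$, be a subword formula of rank $N$. Then one can compute a subword formula of rank $2N+1$, with variables among $x_1,\dots,x_n$, which is equivalent to $\exists z\,\psi$.
\end{prop}

It yields a normal form for formulas with any number of free variables.

\begin{prop}[Normal form]\label{prop:nf}
From every $\FO$ formula $\varphi(x_1,\dots,x_n)$ of quantifier depth at most $k$, where $n\ge1$, one can compute an equivalent subword formula of rank $2^k-1$ with variables among $x_1,\dots,x_n$.
\end{prop}

\begin{proof}
We use structural induction, reading $\forall$ as $\neg\exists\neg$.
\begin{description}
\item[Atomic] The formula $P(x)$ has rank $0$. The formula $x<y$ is $[\eps](x,y)$, and $x=y$ is equivalent to $\neg[\eps](x,y)\wedge\neg[\eps](y,x)$. These have rank $0$ as well.
\item[Boolean connectives] They do not increase the rank.
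\item[$\exists$-quantifier] Apply Proposition~\ref{prop:elim}, and note that $2(2^{k-1}-1)+1=2^k-1$. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Apply Proposition~\ref{prop:nf} with $n=1$. Every formula $[w](x,x)$ is false. Hence $\varphi(x)$ is equivalent to a Boolean combination of temporal formulas of modal depth at most $2^k-1$. Over chains without gaps, all subformulas $F\suntil G$ and $F\ssince G$ can be replaced by $\false$.
\end{proof}

\section{Proof of Proposition \ref{prop:elim}}\label{sect:elim}

The formula $\psi$ may put arbitrarily many constraints on $z$. Apart from a temporal condition on $z$ itself, each constraint bounds $z$ either from below or from above. It is therefore enough to test one lower bound against one upper bound at a time. In Sect.~\ref{sect:form} we construct the temporal formulas needed for these tests, and in Sect.~\ref{sect:pairs} we combine them.

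\subsection{Some formalizations in temporal logic}\label{sect:form}

We first show how to pass from a point $x$ to the cut $x\cdot S$. This step and its mirror image are the only source of Stavi's modalities in our translation. For temporal formulas $S$ and $H$ define
\begin{align*}
\Point(S,H)&:=(\Kp S\wedge H)\ \vee\ \bigl((\neg S)\until((S\vee\Kp S)\wedge H)\bigr),\\
\Gap(S,H)&:=(\neg S)\suntil H .
\end{align*}

\begin{lem}\label{lem:step}
For every point $x$, the cut $x\cdot S$ is $t^+$ for some $t\ge x$, or a gap, or $T$. Moreover:
\begin{enumerate}
\item $\Point(S,H)$ holds at $x$ iff $x\cdot S=t^+$ for an $H$-point $t$.
\item $\Gap(S,H)$ holds at $x$ iff $x\cdot S$ is a gap and $H$ holds just after it.
\end{enumerate}
\end{lem}

\begin{proof}
The cut $x\cdot S$ contains $x$. Suppose that its complement has a least element $t'$. Then $(x,t')$ contains an $S$-point $t$. By the minimality of $t'$, the point $t$ belongs to $x\cdot S$. No larger point does, so $x\cdot S=t^+$. Hence, if $x\cdot S$ has no greatest element and is not $T$, it is a gap.

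(1) For $t\ge x$ we have $x\cdot S=t^+$ iff $(x,t)$ contains no $S$-point and $(x,t')$ contains one for every $t'>t$. For $t=x$ this says that $\Kp S$ holds at $x$. For $t>x$ it says that $\neg S$ holds throughout $(x,t)$ and $S\vee\Kp S$ holds at $t$.

(2) Let $g>x$ be a gap. Since $g$ has no greatest element, $x\cdot S=g$ iff $(x,g)$ contains no $S$-point and $(g,t')$ contains one for every $t'>g$. These are the first two conditions in the definition of $(\neg S)\suntil H$.
\end{proof}

The next lemma iterates this step along a word. It spends one level of nesting per letter, even when the intermediate cuts are gaps.

\begin{lem}\label{lem:walk}
For every word $s$ and temporal formulas $B,A$ there is a temporal formula $\Walk(s,B,A)$ that holds at $x$ iff the interval $(x\cdot s,\ x\cdot sB)$ contains an $A$-point. Its modal depth is at most
\[
D:=\max\bigl(\wt s+1,\ \ |s|+1+\md(A),\ \ |s|+1+\md(B)\bigr).
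\]
\end{lem}

\begin{proof}
Let $s=S_1\cdots S_r$ and $S_{r+1}:=B$. For a cut $c$ and $0\le i\le r$, let $\Phi_i(c)$ be the assertion
\[
\text{the interval }(c\cdot S_{i+1}\cdots S_r,\ \ c\cdot S_{i+1}\cdots S_{r+1})\text{ contains an $A$-point.}
\]
Then $\Phi_i(T)$ is false, and $\Phi_{i-1}(c)$ is equivalent to $\Phi_i(c\cdot S_i)$. By downward induction on $i$ we construct formulas $W_i$ such that
\[
\md(W_i)\le D-i,\qquad\text{and}\qquad W_i(x)\text{ iff }\Phi_i(x^+)\text{ for every point }x .
\]
The required formula is $W_0$.

\emph{Basis.} Take $W_r:=(\neg B)\until A$.

\emph{Inductive step $i\mapsto i-1$.} Assume that $W_i,\dots,W_r$ have been constructed. We claim that, for a gap $g$, the assertion $\Phi_i(g)$ holds iff there is $l\in\{i,\dots,r\}$ such that
\begin{enumerate}
\item[(a)] $\neg S_{l+1}\wedge W_l$ holds just after $g$, and
\item[(b)] there is no $m$ with $i<m\le l$ such that $\neg S_m$ holds just after $g$.
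\end{enumerate}

To see this, note that $g\cdot S=g$ unless $\neg S$ holds just after $g$. Thus, if none of $\neg S_{i+1},\dots,\neg S_{r+1}$ holds just after $g$, the interval in $\Phi_i(g)$ is empty and both sides of the claim are false. Otherwise, let $l\ge i$ be least such that $\neg S_{l+1}$ holds just after $g$, say throughout $(g,t_0)$ with $t_0>g$. This $l$ satisfies (b), and no other index can satisfy both (a) and (b). Also, $\Phi_i(g)$ is equivalent to $\Phi_l(g)$. It remains to check that $\Phi_l(g)$ holds iff $W_l$ holds just after $g$.

If $l<r$, then by Lemma~\ref{lem:cuts}(3) we have $g\cdot S_{l+1}=t\cdot S_{l+1}$ for every $t\in(g,t_0)$. So at each of these points $W_l$ has the truth value of $\Phi_l(g)$.

If $l=r$, then $\Phi_r(g)$ says that there is an $A$-point $z>g$ with no $B$-point in $(g,z)$. Given such a $z$, the formula $W_r$ holds throughout $(g,z)$. Conversely, if $W_r$ holds just after $g$, then it holds at some $t\in(g,t_0)$. There is no $B$-point above $g$ up to and including $t$, so the witness for $W_r(t)$ is a witness for $\Phi_r(g)$. This proves the claim.

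Now define
\[
W_{i-1}:=\Point(S_i,W_i)\ \vee\ \bigvee_{l=i}^{r}\Bigl(\Gap(S_i,\neg S_{l+1}\wedge W_l)\wedge\bigwedge_{m=i+1}^{l}\neg\Gap(S_i,\neg S_m)\Bigr).
\]
We check, using Lemma~\ref{lem:step}, that $W_{i-1}(x)$ iff $\Phi_i(x\cdot S_i)$. If $x\cdot S_i=t^+$, only the first disjunct can hold, and it holds iff $W_i(t)$. If $x\cdot S_i$ is a gap, the first disjunct fails and the others express the condition of the claim. In the remaining case $x\cdot S_i=T$ and all disjuncts fail.

Finally, $W_{i-1}$ is obtained by Boolean connectives and one layer of modalities from the formulas $W_l$ with $l\ge i$, $S_m$ with $m\ge i$, and $\Kp S_i$. We have $\md(W_l)\le D-l$ and $\md(S_m)\le D-m$, and
\[
\md(\Kp S_i)\le\wt s-i+1\le D-i .
\]
Hence $\md(W_{i-1})\le D-i+1$.
\end{proof}

Next we compare two words read from the same point. Following both words in a single nested formula would cost the sum of their lengths. We use instead a Boolean combination of formulas each of which follows only one of the words.

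\begin{lem}\label{lem:race}
For all words $u,v$ there is a temporal formula $\Race(u,v)$ that holds at $x$ iff $u$ occurs in $(x,\ x\cdot v)$. Its modal depth satisfies both of the following bounds:
\begin{enumerate}
\item It is at most $\max(|u|,|v|)+N$ if all letters of $u$ and $v$ have modal depth at most $N$.
\item It is at most $\max(\wt u+|v|,\ \wt v+|u|)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|u|+|v|$. Put $\Race(\eps,v):=\true$, and put $\Race(u,\eps):=\false$ for $u\ne\eps$. For $u=u_0A$ and $v=v_0B$ put
\begin{align*}
\Race(u,v):={}&\Race(u,v_0)\\
&\vee\bigl(\Race(u_0,v_0)\wedge\Walk(v_0,B,A)\bigr)\\
&\vee\bigl(\neg\Race(u_0,v_0)\wedge\neg\Race(v,u_0)\wedge\Walk(u_0,B,A)\bigr).
\end{align*}

Let $a:=x\cdot u_0$ and $b:=x\cdot v_0$. By Lemma~\ref{lem:cuts}(1), $u$ occurs in $(x,x\cdot v)$ iff there is an $A$-point in $(a,b\cdot B)$. This interval is the union of $(a,b)$ and
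\[
J:=(\max(a,b),\ b\cdot B).
\]
The first disjunct says that $(a,b)$ contains an $A$-point. We show that the disjunction of the other two holds iff $J$ contains an $A$-point. There are three cases, in each of which we use Lemma~\ref{lem:cuts}.
\begin{description}
\item[Case 1] $u_0$ occurs in $(x,b)$. Then $a\le b$ and $J=(b,b\cdot B)$. The third disjunct fails, and the second holds iff $J$ contains an $A$-point.
\item[Case 2] $u_0$ does not occur in $(x,b)$, and $v$ occurs in $(x,a)$. Then $b\cdot B\le a$. So $J$ is empty, and both disjuncts fail.
\item[Case 3] $u_0$ does not occur in $(x,b)$, and $v$ does not occur in $(x,a)$. Then $b\le a$ and $(b,a)$ contains no $B$-point. Hence $b\cdot B=a\cdot B$ and $J=(a,a\cdot B)$. The second disjunct fails, and the third holds iff $J$ contains an $A$-point.
\end{description}

Both depth bounds are symmetric in $u$ and $v$, and neither increases when a word is replaced by a prefix. By induction, it is therefore enough to verify them for the two $\Walk$ formulas. By Lemma~\ref{lem:walk},
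\[
\md(\Walk(u_0,B,A))\le\max\bigl(\wt{u_0}+1,\ |u|+\md(A),\ |u|+\md(B)\bigr).
\]
Under the hypothesis of (1), each of the three terms is at most $|u|+N$. For (2), the three terms are at most $\wt u+|v|$, $\wt u$ and $|u|+\wt v$, respectively. The estimate for $\Walk(v_0,B,A)$ is symmetric.
\end{proof}

\begin{lem}\label{lem:last}
Let $v,p$ be words of weight at most $N$, and let $\md(A)\le N$. There is a temporal formula $\Last(v,A,p)$ of modal depth at most $2N+1$ that holds at $x$ iff there is an $A$-point $z\in(x,\ x\cdot v)$ such that $p$ does not occur in $(z,\ x\cdot v)$.
\end{lem}

\begin{proof}
Let $v=B_1\cdots B_n$. For $1\le l\le n+1$ put $s_l:=B_1\cdots B_{l-1}$ and $v_l:=B_l\cdots B_n$, so that $v=s_lv_l$. The interval $(x,x\cdot v)$ is the union of the intervals $I_l:=(x\cdot s_l,\ x\cdot s_lB_l)$ for $1\le l\le n$.

Let $z\in I_l$. Then $(x\cdot s_l,z)$ contains no $B_l$-point. If $B_l(z)$, then $x\cdot s_lB_l=z^+$, and so $x\cdot v=z\cdot v_{l+1}$. Otherwise $x\cdot s_lB_l=z\cdot B_l$ by Lemma~\ref{lem:cuts}(3), and so $x\cdot v=z\cdot v_l$. Hence $z\in I_l$ has the required property iff it satisfies
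\[
H_l:=A\wedge\Bigl(\bigl(B_l\wedge\neg\Race(p,v_{l+1})\bigr)\vee\bigl(\neg B_l\wedge\neg\Race(p,v_l)\bigr)\Bigr).
\]
We therefore define
\[
\Last(v,A,p):=\bigvee_{l=1}^{n}\Walk(s_l,B_l,H_l),
\]
where an empty disjunction is $\false$.

By Lemma~\ref{lem:weight}, the lengths and weights of $v_l$ and $v_{l+1}$ are at most $N-l+1$. By Lemma~\ref{lem:race}(2), the two $\Race$ formulas in $H_l$ have modal depth at most $2N-l+1$. The same holds for $A$ and $B_l$, because $l\le n\le N$. Since $|s_l|+1=l$, Lemma~\ref{lem:walk} bounds the modal depth of the $l$-th disjunct by
\[
\max\bigl(N+1,\ l+(2N-l+1)\bigr)=2N+1. \qedhere
\]
\end{proof}

\subsection{Elimination of the quantifier}\label{sect:pairs}

We begin with the test in which both bounds on $z$ are negative constraints.

\begin{lem}\label{lem:negneg}
Let $v,v'$ be words of weight at most $N$, and let $\md(A)\le N$. The formula
\begin{equation}\label{eq:nn}
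[v](x,y)\ \rightarrow\ \exists z\,\bigl(x<z\wedge A(z)\wedge\neg[v](x,z)\wedge\neg[v'](z,y)\bigr)
\end{equation}
is equivalent to the following subword formula of rank $2N+1$, where the conjunction ranges over all factorizations of $v'$ into two possibly empty words:
\begin{equation}\label{eq:nn2}
\bigwedge_{v'=pq}\bigl([vq](x,y)\rightarrow\Last(v,A,p)(x)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The rank is as stated by Lemma~\ref{lem:last} and because $\wt{vq}\le2N$. If $[v](x,y)$ fails, both formulas are true. So assume that $c:=x\cdot v$ satisfies $c<y$.

By Lemma~\ref{lem:cuts}(1), $[vq](x,y)$ holds iff $q$ occurs in $(c,y)$. Write $v'=p_0q_0$, where $q_0$ is the longest suffix of $v'$ that occurs in $(c,y)$. The premise of a conjunct of \eqref{eq:nn2} is true exactly when $p_0$ is a prefix of $p$. In that case $\Last(v,A,p_0)$ implies $\Last(v,A,p)$. Thus \eqref{eq:nn2} holds iff $\Last(v,A,p_0)$ holds at $x$.

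The points $z>x$ with $\neg[v](x,z)$ are the points of $(x,c)$. For such a $z$, the interval $(z,y)$ consists of $(z,c)$ followed by $(c,y)$. By the choice of $q_0$, the word $v'$ occurs in $(z,y)$ iff $p_0$ occurs in $(z,c)$. Thus \eqref{eq:nn} also holds iff $\Last(v,A,p_0)$ holds at $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
There are finitely many ways to order $x_1,\dots,x_n,z$, allowing equalities, and each is described by a subword formula of rank $0$. Since $\exists$ distributes over $\vee$, we may treat each ordering separately. If $z=x_i$ in the ordering, we substitute $x_i$ for $z$ and are done. Otherwise, let $x$ be a greatest variable below $z$ and let $y$ be a least variable above $z$. At least one of them exists, because $n\ge1$.

We first make $x$ and $y$ the only variables related to $z$. Formulas $[w](\cdot,\cdot)$ whose arguments are not strictly increasing are false. A variable equal to $x$ or to $y$ in the ordering can be replaced by it. If $x_i<x<z$, then $[w](x_i,z)$ is equivalent to
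\[
\bigvee_{w=pq}\bigl([p](x_i,x)\wedge[q](x,z)\bigr)\ \vee\bigvee_{w=pCq}\bigl([p](x_i,x)\wedge C(x)\wedge[q](x,z)\bigr),
\]
where $C$ denotes a single letter. This formula has rank $N$ by Lemma~\ref{lem:weight}. Formulas $[w](z,x_i)$ with $z<y<x_i$ are split at $y$ in the same way.

Now pass to disjunctive normal form, distribute the quantifier, and move out of its scope everything that does not contain $z$, including the ordering of the $x_i$. The conditions on $z$ alone combine into one temporal formula $A$ with $\md(A)\le N$. Three cases remain.

\medskip\noindent\textbf{Case 1: both $x$ and $y$ exist.}
We have to express, for $x<y$, the formula
\begin{equation}\label{eq:core}
\begin{split}
\exists z\,\Bigl(A(z)&\wedge\bigwedge_{u\in U}[u](x,z)\wedge\bigwedge_{v\in V}\neg[v](x,z)\\
&\wedge\bigwedge_{u'\in U'}[u'](z,y)\wedge\bigwedge_{v'\in V'}\neg[v'](z,y)\Bigr).
\end{split}
\end{equation}
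Here $U,V,U',V'$ are finite sets of words of weight at most $N$. The condition $x<z<y$ is recorded by $\eps\in U$ and $\eps\in U'$.

We claim that \eqref{eq:core} is equivalent to the conjunction of all formulas of the following four forms:
\begin{enumerate}
\item[(i)] $\exists z\,(A(z)\wedge[u](x,z)\wedge[u'](z,y))$, for $u\in U$ and $u'\in U'$;
\item[(ii)] $\exists z\,(A(z)\wedge[u](x,z)\wedge\neg[v](x,z))$, for $u\in U$ and $v\in V$;
\item[(iii)] $\exists z\,(A(z)\wedge[u'](z,y)\wedge\neg[v'](z,y))$, for $u'\in U'$ and $v'\in V'$;
\item[(iv)] formula \eqref{eq:nn}, for $v\in V$ and $v'\in V'$.
\end{enumerate}
A witness for \eqref{eq:core} is a witness for each of them. Conversely, assume that they all hold. Let $V_0$ be the set of words of $V$ that occur in $(x,y)$. Consider the upward closed sets
\[
\{z\mid[u](x,z)\}\quad(u\in U),\qquad\{z\mid\neg[v'](z,y)\}\quad(v'\in V'),
\]
and the downward closed sets
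\[
\{z\mid[u'](z,y)\}\quad(u'\in U'),\qquad\{z\mid\neg[v](x,z)\}\quad(v\in V_0).
\]
Each of the two families is finite, non-empty and linearly ordered by inclusion, so each has a smallest member. By (i)--(iv), every member of the first family shares an $A$-point with every member of the second. An $A$-point $z$ common to the two smallest members lies in all the sets. In particular $x<z<y$, so no word of $V\setminus V_0$ occurs in $(x,z)$. Hence $z$ is a witness for \eqref{eq:core}, and the claim is proved.

It remains to express (i)--(iv) with rank $2N+1$.
\begin{itemize}
\item Formula (i) is equivalent to $[uAu'](x,y)$, and $\wt{uAu'}\le 2N+1$ by Lemma~\ref{lem:weight}.
\item Formula (ii) says that $uA$ occurs in $(x,x\cdot v)$, so it is equivalent to $\Race(uA,v)(x)$. By Lemma~\ref{lem:race}(1), the modal depth is at most $(N+1)+N$.
\item Formula (iii) is the mirror image of (ii). Apply the same construction to the reversals of $u'$ and $v'$, using $\since$ and $\ssince$ in place of $\until$ and $\suntil$ and leaving the letters themselves unchanged. Evaluate the result at $y$. The bound of Lemma~\ref{lem:race}(1) depends only on the lengths of the words and the depths of their letters, so it is again $2N+1$.
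\item Formula (iv) is handled by Lemma~\ref{lem:negneg}.
\end{itemize}

\medskip\noindent\textbf{Case 2: only $x$ exists.}
We have to express \eqref{eq:core} without the conjuncts that contain $y$. Add the one-letter word $\false$ to $V$. This does not change the meaning and makes $V$ non-empty. By the argument with the two smallest sets, the formula is equivalent to the conjunction of the formulas (ii), that is, to
\[
\bigwedge_{u\in U,\ v\in V}\Race(uA,v)(x).
\]
All words here have length at most $N+1$, and their letters have modal depth at most $N$. By Lemma~\ref{lem:race}(1), the conjunction has rank $2N+1$.

\medskip\noindent\textbf{Case 2$'$: only $y$ exists.}
This is the mirror image of Case~2, with (iii) in place of (ii).

\medskip
All the transformations above are effective. This completes the proof of Proposition~\ref{prop:elim}.
\end{proof}

\section{Lower Bounds}\label{sect:lower}

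\subsection{Proof of Theorem \ref{th:main}(2)}

We use the familiar way of counting by repeated halving. Let $P$ be an atom, let $\chi_0$ and $\eta_0$ be valid quantifier-free formulas, and define
\begin{align*}
\chi_{j+1}(x,y)&:=\exists z\,\bigl(x<z<y\wedge P(z)\wedge\chi_j(x,z)\wedge\chi_j(z,y)\bigr),\\
\eta_{j+1}(x)&:=\exists z\,\bigl(x<z\wedge P(z)\wedge\chi_j(x,z)\wedge\eta_j(z)\bigr).
\end{align*}
The formula $\eta_k(x)$ has quantifier depth $k$. It says that there are at least $n:=2^k-1$ $P$-points above $x$.

Let $T$ be any interval of $\mathbb Z$, $\mathbb Q$ or $\mathbb R$ that contains $0$ and $2n+1$. This covers all the cases listed in the theorem. Interpret $P$ as $\{1,2,\dots,2n\}$ and all other atoms as empty.

\begin{lem}\label{lem:shift}
If $\md(H)\le d$ and $t\in T$ satisfies $d<t<2n-d$, then $H(t)$ iff $H(t+1)$.
\end{lem}

\begin{proof}
We use induction on $d$. Atoms and Boolean connectives are immediate. Let $F,G$ have modal depth at most $d$, and let $d+1<t<2n-d-1$. By the inductive hypothesis, the shift $s\mapsto s+1$ is an isomorphism from $[t-1,t+1]$ onto $[t,t+2]$ that preserves the truth values of $F$ and $G$.

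Let $H$ be $F\until G$ or $F\suntil G$. Call the point or gap required by the definition of the modality a \emph{witness}. The shift maps the witnesses for $H(t)$ that are not above $t+1$ onto the witnesses for $H(t+1)$ that are not above $t+2$.

If $F$ fails somewhere in $(t,t+1]$, then it also fails somewhere in $(t+1,t+2]$. There are then no other witnesses, and we are done. Otherwise, $F$ holds throughout $(t,t+1]$, so every witness for $H(t+1)$ is a witness for $H(t)$. A witness for $H(t)$ either lies above $t+1$, and then serves for $H(t+1)$, or is shifted to a witness for $H(t+1)$.

The past modalities are treated symmetrically, using $[t,t+1)$ and $[t-1,t)$.
\end{proof}

The formula $\eta_k$ holds at $n$ and fails at $n+1$. If $d<n$, then $d<n<2n-d$, so by Lemma~\ref{lem:shift} no formula of modal depth $d$ distinguishes these two points. This proves Theorem~\ref{th:main}(2).

The exact value $2^k-1$ refers to the four standard modalities, but its order of growth does not depend on this choice.

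\begin{cor}
Let $\mathcal B$ be a finite set of $\FO$-definable modalities such that $\TL(\mathcal B)$ is expressively complete for $\FO$ over all chains. The least modal depth in $\TL(\mathcal B)$ that suffices for all formulas $\varphi(x)$ of quantifier depth $k$ is $\Theta(2^k)$.
\end{cor}

\begin{proof}
Each of the four standard modalities is defined by a fixed $\TL(\mathcal B)$ formula. By Theorem~\ref{th:main}(1), each modality in $\mathcal B$ is defined by a fixed $\TLs$ formula. Substituting these definitions, in either direction, multiplies modal depth by at most a constant. Now apply the two parts of Theorem~\ref{th:main}.
\end{proof}

\subsection{The past modalities are needed}

Over $\mathbb N$, every formula $\varphi(x)$ whose quantifiers range only over points above $x$ is equivalent to a $\TL(\until)$ formula \cite{GPSS80}. Our translation uses past modalities even for such formulas. The next proposition shows that every translation with a depth bound depending on $k$ alone must do so.

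\begin{prop}\label{prop:future}
For $n\ge1$ and distinct atoms $a_1,b_1,\dots,a_n,b_n$, let $\varphi_n(x)$ be
\[
\exists y\,\Bigl(x<y\wedge\bigwedge_{i=1}^n\exists z\,\bigl(x<z<y\wedge a_i(z)\wedge\forall t\,(z<t<y\rightarrow\neg b_i(t))\bigr)\Bigr).
\]
This formula has quantifier depth $3$. Every $\TL(\until)$ formula equivalent to it over $\mathbb N$ has modal depth at least $n$.
\end{prop}

\begin{proof}
We view infinite strings over $\{a_1,b_1,\dots,a_n,b_n\}$ as chains on $\mathbb N$. The \emph{$d$-type} of an infinite string is the set of $\TL(\until)$ formulas of modal depth at most $d$ that hold at its first position. There are finitely many $d$-types. For a symbol $\gamma$, the formula $F\until G$ holds at the start of $\gamma\sigma$ iff $G\vee(F\wedge(F\until G))$ holds at the start of $\sigma$. Hence prefixing by a finite string induces a map on $d$-types.

For finite strings write $\alpha\approx_d\beta$ if $\rho\alpha\sigma$ and $\rho\beta\sigma$ have the same $d$-type for all non-empty finite $\rho$ and all infinite $\sigma$. This is a congruence. It has finite index, because strings that induce the same map on $d$-types are congruent.

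Call a finite string \emph{closed} if every occurrence of any $a_i$ in it has a later occurrence of $b_i$. Call it \emph{$j$-good} if it has a prefix that contains, for every $i\le j$, an $a_i$ with no later $b_i$ in that prefix. For $j=1,\dots,n$ we construct closed strings $\alpha_j\approx_{j-1}\beta_j$, using only symbols of index at most $j$, such that $\alpha_j$ is $j$-good and $\beta_j$ is not.

\emph{Basis.} Take $\alpha_1:=a_1b_1$ and $\beta_1:=b_1$. Any two strings are $\approx_0$-congruent.

\emph{Inductive step $j\mapsto j+1$.} Write $\alpha,\beta,a,b,\approx$ for $\alpha_j,\beta_j,a_{j+1},b_{j+1},\approx_{j-1}$. The powers of $a\beta b$ are eventually periodic modulo $\approx$. Choose a large $m$ such that the period divides $m+1$, and put $\pi:=(a\beta b)^m$. Then
\[
\pi\,a\alpha b\,\pi\ \approx\ \pi\,a\beta b\,\pi\ \approx\ \pi .
\]
Define
\[
\beta_{j+1}:=\alpha b\ \pi\ a\beta b\ \pi,\qquad
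\alpha_{j+1}:=\alpha b\ \pi\ a\beta b\ \underline{\pi\ a\alpha b}\ \pi .
\]
Both strings are closed, and $\alpha_{j+1}$ is $(j+1)$-good because it contains $a\alpha$. A prefix of $\beta_{j+1}$ that has an $a$ with no later $b$ consists of a closed string, then $a$, then a prefix of $\beta$. Since $\beta$ is not $j$-good, $\beta_{j+1}$ is not $(j+1)$-good.

Fix $\rho$ and $\sigma$. Label each position of $\rho\beta_{j+1}\sigma$ and of $\rho\alpha_{j+1}\sigma$ by the $(j-1)$-type of the suffix that starts there. A label does not change when a factor strictly to its right is replaced by a $\approx$-congruent one. The second string arises from the first by inserting the underlined block. Since $\pi a\alpha b\pi\approx\pi$, all old positions keep their labels. Since $\alpha\approx\beta$, the inserted $\pi a$ carries the same labels as the first displayed $\pi a$ in $\rho\beta_{j+1}\sigma$. Since $\pi\approx\pi a\beta b\pi$, the inserted $\alpha b$ carries the same labels as the initial $\alpha b$.

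Thus every inserted position repeats the label of an earlier position that lies after $\rho$. Let $F,G$ have modal depth at most $j-1$. The value of $F\until G$ at the first position is determined by the label of the earliest later position satisfying $G\vee\neg F$, or by the absence of such a position. This position is never an inserted one. Hence the two strings have the same $j$-type, and $\alpha_{j+1}\approx_j\beta_{j+1}$.

Finally, $b_1\alpha_nb_1^\omega$ and $b_1\beta_nb_1^\omega$ have the same $(n-1)$-type, while $\varphi_n$ holds at the first position of the former and fails at the first position of the latter.
\end{proof}

By Theorem~\ref{th:main}, each $\varphi_n$ is equivalent over $\mathbb N$ to a $\TL(\until,\since)$ formula of modal depth at most $7$.

\section{Related Works}\label{sect:related}

The earlier proofs of Stavi's theorem use separation \cite{GHR94}, games \cite{GHR93} and partition formulas \cite{Rab18}. The closest to ours is the last one, which extends Rabinovich's proof of Kamp's theorem \cite{Rab14}. From these two papers, and ultimately from \cite{GPSS80}, we take the plan of reducing first-order formulas to a normal form whose atoms are temporal formulas. The formulas $[w](x,y)$ also appear there, as an auxiliary case in the treatment of negation \cite[Sect.~5]{Rab18}. In that normal form the existential quantifier is easy and negation is hard. A conjunction under a quantifier is handled by merging partitions, so the length of the result, and with it the modal depth, grows with the number of conjuncts. In our normal form Boolean connectives cost nothing, and the conjuncts are only ever considered two at a time.

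Eliminating a quantifier by testing intervals for pairwise intersection is not new. It was used by Bollig, Fortin and Gastin \cite{BFG18} and by Fortin \cite{For19} to translate first-order logic into star-free propositional dynamic logic, and hence into the three-variable fragment. Their target logic has formulas that denote binary relations. What we add is that subword relations are the only binary relations needed, and that the pairwise tests can be carried out with Stavi's basis within rank $2N+1$. The cuts $x\cdot w$ are an analogue, for arbitrary orders, of the forward turtle programs or rankers used on finite words \cite{STV01,WI09}.

Etessami and Wilke \cite{EW00} gave properties of quantifier depth $O(\log n)$ that need $n$ nested Until operators, even when the other operators are not counted. The exponential lower bound is therefore due to them. The counting argument in Sect.~\ref{sect:lower} serves to match our upper bound exactly. For the two-variable fragment over words, Etessami, Vardi and Wilke \cite{EVW02} obtained modal depth linear in the quantifier depth. Th\'erien and Wilke \cite{TW04} showed how to compute the least Until--Since depth of a given property of finite words. Boker, Lehtinen and Sickert \cite{BLS22} bounded the depth and length of temporal formulas in terms of the size of a counter-free automaton. That size can be non-elementary in the size of a first-order definition.

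Proposition~\ref{prop:future} shows that our bound cannot be reached by a translation whose output is syntactically separated, that is, a Boolean combination of formulas that use only future or only past modalities. At the first point of $\mathbb N$, such a formula reduces to a $\TL(\until)$ formula of no greater depth. Finally, our theorem concerns depth only. The size of the translation is necessarily non-elementary \cite[Sect.~2]{Rab14}, and Theorem~\ref{th:main} shows that this growth can be confined to the Boolean structure of the temporal formula.

\begin{thebibliography}{GPSS80}

\bibitem[BFG18]{BFG18}
B.~Bollig, M.~Fortin and P.~Gastin.
It is easy to be wise after the event: communicating finite-state machines capture first-order logic with ``happened before''.
In \emph{CONCUR}, 2018.

\bibitem[BLS22]{BLS22}
U.~Boker, K.~Lehtinen and S.~Sickert.
On the translation of automata to linear temporal logic.
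In \emph{FoSSaCS}, 2022. arXiv:2201.10267.

\bibitem[EVW02]{EVW02}
K.~Etessami, M.~Y. Vardi and T.~Wilke.
First-order logic with two variables and unary temporal logic.
\emph{Information and Computation}, 179, 2002.

\bibitem[EW00]{EW00}
K.~Etessami and T.~Wilke.
An Until hierarchy and other applications of an Ehrenfeucht--Fra\"{\i}ss\'e game for temporal logic.
\emph{Information and Computation}, 160, 2000.

\bibitem[For19]{For19}
M.~Fortin.
$\mathrm{FO}=\mathrm{FO}^3$ for linear orders with monotone binary relations.
In \emph{ICALP}, 2019. arXiv:1904.00189.

\bibitem[GHR93]{GHR93}
D.~Gabbay, I.~Hodkinson and M.~Reynolds.
Temporal expressive completeness in the presence of gaps.
In \emph{Logic Colloquium '90}, Lecture Notes in Logic 2. Springer, 1993.

\bibitem[GHR94]{GHR94}
D.~Gabbay, I.~Hodkinson and M.~Reynolds.
\emph{Temporal Logic: Mathematical Foundations and Computational Aspects}, Vol.~1.
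Oxford University Press, 1994.

\bibitem[GPSS80]{GPSS80}
D.~Gabbay, A.~Pnueli, S.~Shelah and J.~Stavi.
On the temporal analysis of fairness.
In \emph{POPL}, 1980.

\bibitem[Kam68]{Kam68}
H.~Kamp.
\emph{Tense Logic and the Theory of Linear Order}.
PhD thesis, University of California, Los Angeles, 1968.

\bibitem[Rab14]{Rab14}
A.~Rabinovich.
A proof of Kamp's theorem.
\emph{Logical Methods in Computer Science}, 10(1:14), 2014.

\bibitem[Rab18]{Rab18}
A.~Rabinovich.
A proof of Stavi's theorem.
\emph{Logical Methods in Computer Science}, 14(1:20), 2018. arXiv:1711.03876.

\bibitem[STV01]{STV01}
T.~Schwentick, D.~Th\'erien and H.~Vollmer.
Partially-ordered two-way automata: a new characterization of DA.
In \emph{Developments in Language Theory}, 2001.

\bibitem[TW04]{TW04}
D.~Th\'erien and T.~Wilke.
Nesting Until and Since in linear temporal logic.
\emph{Theory of Computing Systems}, 37, 2004.

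\bibitem[WI09]{WI09}
P.~Weis and N.~Immerman.
Structure theorem and strict alternation hierarchy for $\mathrm{FO}^2$ on words.
\emph{Logical Methods in Computer Science}, 5(3), 2009.

\end{thebibliography}

\end{document}
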